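\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\mid}{\mathrel{|}\allowbreak}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\ad}{AD}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}
\newcommand\s{\subseteq}
\newcommand\symdiff{\mathbin{\bigtriangleup}}
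\newcommand\br{\blacktriangleright}
\newcommand\pII{\textbf{II}}

\title{Trivial $C$-sequences and the full spectrum of vanishing levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
From a weakly compact cardinal $\kappa$, we obtain a model in which all $C$-sequences over $\kappa$ are trivial
and every set of nonzero limit ordinals below $\kappa$ is the set of vanishing levels of a $\kappa$-Souslin tree.
Over this model, a $\kappa$-cc forcing resurrects the weak compactness of $\kappa$.
In a second model, weak compactness is resurrected by a single $\kappa$-Souslin tree all of whose limit levels are vanishing.
Each of these results strengthens a theorem of Rinot, You and Yuan.
We also show that the two cannot be merged, and that both extend to strong unfoldability.
\end{abstract}
\maketitle

\section{Introduction}
Todor\v{c}evi\'c \cite{Tod} showed that the weak compactness of a strongly inaccessible cardinal $\kappa$ can be read off from the $C$-sequences over $\kappa$.
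The \emph{$C$-sequence number} $\chi(\kappa)$ of Lambie-Hanson and Rinot \cite{LHR} turns this into a scale,
on which the weakly compact cardinals have value $0$ and the next value is $1$.\footnote{The definitions are recalled in Section~\ref{prelim}.}
The value $1$ is attained in Kunen's model \cite[\S3]{Kunen}, where forcing with a $\kappa$-Souslin tree makes $\kappa$ weakly compact.

On the side of incompactness, Rinot and Shalev \cite{RS} associated with a $\kappa$-tree $T$ its set $V(T)$ of \emph{vanishing levels},
and showed that a $\kappa$-Souslin tree with $V(T)=\acc(\kappa)$ yields the guessing principle $\clubsuit_{\ad}$ over a club.
Rinot, Yadai and You \cite{Van} began the study of which sets have the form $V(T)$.
From a diamond over a nonreflecting stationary set, they realized $2^\kappa$ many of its subsets by Souslin trees \cite[Theorem~D]{Van}.
They also obtained a $\kappa$-Souslin tree with $V(T)=\acc(\kappa)$ together with $\chi(\kappa)=\omega$ \cite[Theorem~E]{Van}.
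The strongest earlier result that we know of is due to Rinot, You and Yuan \cite{RYY}:
every weakly compact $\kappa$ has a forcing extension in which $\kappa$ is strongly inaccessible, $\chi(\kappa)=1$,
and some $\kappa$-Souslin tree $T$ satisfies $V(T)=\acc(\kappa)$.

The proof in \cite{RYY} goes through generic elementary embeddings and does not resurrect weak compactness.
As explained there, a resurrection has to add $\kappa^+$ many branches to $T$, and this appears to conflict with the $\kappa$-chain condition.
We show that there is no conflict, and that all sets can be realized as vanishing levels at once.

\begin{mainthm}\label{thma}
Every weakly compact cardinal $\kappa$ remains strongly inaccessible in a forcing extension in which the following two hold:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item some $\kappa$-cc ${<}\kappa$-distributive poset forces that $\kappa$ is weakly compact, and $\chi(\kappa)=1$;
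\item for every $S\s\acc(\kappa)$, there is a $\kappa$-Souslin tree $T$ with $V(T)=S$.
If $S$ is stationary, then $T$ may be taken to be uniformly homogeneous.
\end{enumerate}
\end{mainthm}

The hypothesis is optimal, since Clause~(1) implies that $\kappa$ is weakly compact in $\mathsf L$.
Clause~(2) is optimal as well, since the vanishing levels of a uniformly homogeneous Souslin tree always form a stationary set.
If we ask for just one tree, then that tree can perform the resurrection, exactly as in Kunen's model.

\begin{mainthm}\label{thmb}
Every weakly compact cardinal $\kappa$ remains strongly inaccessible in a forcing extension in which there is a uniformly homogeneous $\kappa$-Souslin tree $T$
such that $V(T)=\acc(\kappa)$ and $T$ forces that $\kappa$ is weakly compact.
\end{mainthm}

It is asked in \cite{RYY} how much largeness of $\kappa$ is compatible with $\clubsuit_{\ad}$ over a club.
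A $\kappa$-tree with $V(T)=\acc(\kappa)$ prevents $\kappa$ from being subtle \cite[\S2]{Van}, and it continues to do so in every forcing extension.
So subtlety can never be resurrected. Strong unfoldability, which implies total indescribability, can be.

\begin{mainthm}\label{thmc}
Assuming the consistency of a strongly unfoldable cardinal, each of the conclusions of Theorems \ref{thma} and \ref{thmb} is consistent
with ``weakly compact'' replaced by ``strongly unfoldable''.
\end{mainthm}

It is natural to try to merge Theorems \ref{thma} and \ref{thmb}, by making the poset of Theorem~\ref{thma} a Souslin tree. This is impossible.

\begin{mainthm}\label{thmd}
If some $\kappa$-Souslin tree forces that $\kappa$ is weakly compact, then there is a stationary $S\s\acc(\kappa)$
such that $V(T)\setminus S$ is stationary for every uniformly homogeneous $\kappa$-Souslin tree $T$.
\end{mainthm}

Our approach is to start from the model in which $\kappa$ is to be weakly compact, and to pass to an inner model.
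Let $K$ be a slim $\kappa$-tree with a vanishing branch at every limit level.
With each $S\s\acc(\kappa)$ we associate a group $H(S)$ of bounded subsets of $K$, which fails to be closed under limits exactly at the levels in $S$.
We then add a Cohen subset $c$ of $K$, and keep only its coset modulo $H(S)$.
This coset is a tree $T$ whose set of vanishing levels is $S$.
Slimness makes $T$ a Souslin tree in the inner model, and forcing with $T$ brings back the whole Cohen extension.
Every cofinal branch through $K$ acts on $T$ as an automorphism, so one generic branch through $T$ generates the $\kappa^+$ many that are needed.
For Theorem~\ref{thma}, we do this with $2^\kappa$ many Cohen sets, choosing the sets $S$ by a bookkeeping of names that are invariant under the groups chosen earlier.

The idea of factoring Cohen forcing through a Souslin tree is Kunen's \cite{Kunen}.
The poset of Theorem~\ref{thma} is a Souslin forest, a notion introduced by Jech \cite{Jech} and studied further by Eskew \cite{Eskew}.
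Our key Lemma~\ref{key} is in the spirit of the Galvin--Mycielski--Solovay theorem \cite{GMS} on translating strong measure zero sets.

\subsection{Organization of this paper}
Section~\ref{prelim} fixes terminology and collects the facts that we quote.

Section~\ref{cohen} constructs the inner models of Cohen extensions. It assumes nothing about $\kappa$ beyond inaccessibility and the existence of the tree $K$.

In Section~\ref{large}, we obtain $K$ at a large cardinal, both by forcing and in $\mathsf L$, and derive Theorems \ref{thma}, \ref{thmb} and \ref{thmc}.

In Section~\ref{limit}, we prove Theorem~\ref{thmd}.

\section{Preliminaries}\label{prelim}
Throughout, $\kappa$ is a strongly inaccessible cardinal.
For a set of ordinals $C$, we let $\acc(C):=\{\alpha\in C\mid \sup(C\cap\alpha)=\alpha>0\}$.

\subsection{Trees and vanishing levels}
A \emph{tree} is a set $T$ of functions with ordinal domains that is closed under initial segments, ordered by inclusion.
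We write $T_\alpha$ for the set of nodes with domain $\alpha$, and $T\restriction\alpha$ for $\bigcup_{\beta<\alpha}T_\beta$.
A \emph{$\kappa$-tree} is a tree $T\s{}^{<\kappa}H_\kappa$ with $0<|T_\alpha|<\kappa$ for all $\alpha<\kappa$.
It is \emph{$\kappa$-Souslin} iff it has neither chains nor antichains of size $\kappa$.
A Souslin tree that is used as a notion of forcing is understood to be normal, that is, each of its nodes has extensions at all higher levels.

An \emph{$\alpha$-branch} is a chain $B\s T\restriction\alpha$ meeting every level below $\alpha$. It is \emph{vanishing} iff $\bigcup B\notin T$.

\begin{defn}[\cite{RS,Van}] For a $\kappa$-tree $T$:
\begin{itemize}
\item $V^-(T)$ is the set of $\alpha\in\acc(\kappa)$ for which $T$ has a vanishing $\alpha$-branch;
\item $V(T)$ is the set of $\alpha\in\acc(\kappa)$ for which every node of $T\restriction\alpha$ lies on a vanishing $\alpha$-branch.
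\end{itemize}
\end{defn}

For nodes $s,t$ with $\dom(s)\le\dom(t)$, let $s*t$ be the result of overwriting $t\restriction\dom(s)$ by $s$.
A tree is \emph{uniformly homogeneous} iff it is closed under $*$.

\begin{fact}[{\cite[\S2]{Van}}]\label{homog}
If $T$ is a uniformly homogeneous $\kappa$-tree, then $V(T)=V^-(T)$. If in addition $T$ has no $\kappa$-branch, then this set is stationary.
\end{fact}

\begin{defn}
A $\kappa$-tree $K$ is \emph{slim} iff $|K_\alpha|\le|\alpha|$ for club many $\alpha<\kappa$.
It is \emph{suitable} iff it is slim and $V^-(K)=\acc(\kappa)$.
\end{defn}

Note that a suitable tree remains suitable in every forcing extension in which $\kappa$ is strongly inaccessible.

\subsection{$C$-sequences and resurrection}
A \emph{$C$-sequence} over $\kappa$ is a sequence $\langle C_\beta\mid\beta<\kappa\rangle$ in which each $C_\beta$ is a closed subset of $\beta$ with $\sup(C_\beta)=\sup(\beta)$.
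It is \emph{trivial} iff there is a cofinal $\Delta\s\kappa$ each of whose proper initial segments is covered by some $C_\beta$.
We need only two values of the $C$-sequence number:
$\chi(\kappa)=0$ iff $\kappa$ is weakly compact, and $\chi(\kappa)=1$ iff $\kappa$ is not weakly compact and all $C$-sequences over $\kappa$ are trivial.

\begin{fact}[{\cite[\S2.3]{RYY}}]\label{chi}
If every $\kappa$-tree acquires a $\kappa$-branch in some $\kappa$-cc forcing extension, then $\chi(\kappa)\le1$.
\end{fact}

\begin{fact}[Silver, see {\cite[\S3]{Kunen}}]\label{silver}
If $\kappa$ is weakly compact, then in some forcing extension $\kappa$ is strongly inaccessible and $\add(\kappa,1)$ forces that $\kappa$ is weakly compact.
\end{fact}

A \emph{$\kappa$-model} is a transitive model of $\mathsf{ZFC}^-$ of size $\kappa$ that has $\kappa$ as an element and is closed under ${<}\kappa$-sequences.
We use three standard characterizations of the weak compactness of $\kappa$: the tree property, $\Pi^1_1$-indescribability,
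and the existence, for every $\kappa$-model $M$, of an elementary embedding with critical point $\kappa$ from $M$ to a $\kappa$-model.

A poset is \emph{${<}\delta$-strategically closed} iff, for every $\mu<\delta$, Player $\pII$ has a winning strategy in the game of length $\mu+1$
in which two players build a decreasing sequence of conditions, with $\pII$ opening with the maximal condition and moving at all even stages, including limits.
For Easton-support iterations and the lifting of embeddings, we refer to \cite[\S\S7--9]{Cummings}.

\section{Souslin trees inside Cohen extensions}\label{cohen}
Throughout this section, $K$ is a suitable $\kappa$-tree. Our goal is the following.

\begin{thm}\label{factor}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $S\s\acc(\kappa)$ be stationary, and let $G$ be $\add(\kappa,1)$-generic over $V$.
Then there is a forcing extension $W\s V[G]$ of $V$ containing a uniformly homogeneous $\kappa$-Souslin tree $T$
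such that $V(T)=S$ and $V[G]$ is a $T$-generic extension of $W$.
\item Let $G$ be $\add(\kappa,2^\kappa)$-generic over $V$.
Then there is a forcing extension $W\s V[G]$ of $V$ in which every stationary subset of $\acc(\kappa)$ is $V(T)$ for some uniformly homogeneous $\kappa$-Souslin tree $T$,
and such that $V[G]$ is a generic extension of $W$ by a $\kappa$-cc poset.
\end{enumerate}
In both cases, the poset leading from $W$ to $V[G]$ is weakly homogeneous and ${<}\kappa$-distributive.
\end{thm}

\subsection{The groups}
\begin{defn}
A set $h\s K$ is \emph{tame at} $\alpha\in\acc(\kappa)$ iff there is a finite $a\s K_\alpha$ such that,
for all large enough $\gamma<\alpha$,
$$h\cap K_\gamma=\{x\restriction\gamma\mid x\in a\}.$$
For $S\s\acc(\kappa)$, let $H(S)$ be the set of all $h\in[K]^{<\kappa}$ that are tame at every $\alpha\in S$.
\end{defn}

\begin{lemma}\label{groups} Let $S\s\acc(\kappa)$.
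\begin{enumerate}[label=\textup{(\arabic*)}]
\item $H(S)$ is a group under symmetric difference. It contains all subsets of each level of $K$,
and it is closed under the truncations $h\mapsto h\cap(K\restriction\beta)$.
\item An ordinal $\alpha\in\acc(\kappa)$ is in $S$ iff there is an $h\s K\restriction\alpha$ such that $h\notin H(S)$,
but $h\cap(K\restriction\beta)\in H(S)$ for all $\beta<\alpha$.
\item There is a club $C\s\kappa$ such that, for every $\alpha\in C\cap S$, at most $|\alpha|$ many subsets of $K\restriction\alpha$ are in $H(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $a$ and $a'$ witness that $h$ and $h'$ are tame at $\alpha$, then $a\symdiff a'$ is a witness for $h\symdiff h'$,
since $x\mapsto x\restriction\gamma$ is injective on $a\cup a'$ for all large enough $\gamma<\alpha$.
The other assertions follow from two observations: tameness at $\alpha$ depends only on $h\cap(K\restriction\alpha)$,
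and it holds with $a=\emptyset$ whenever the heights of the nodes in this set are bounded below $\alpha$.

(2) If $\alpha\notin S$, then by the same two observations there is no such $h$.
If $\alpha\in S$, then let $h$ be a vanishing $\alpha$-branch through $K$.
It is tame at every limit $\alpha'<\alpha$, as witnessed by $h\cap K_{\alpha'}$, so all of its proper truncations are in $H(S)$.
It is not tame at $\alpha$, since a witness would have to be $\{\bigcup h\}$.

(3) Let $C$ be a club of infinite cardinals $\alpha$ such that $|K_\alpha|\le\alpha$ and $2^{|K\restriction\beta|}<\alpha$ for all $\beta<\alpha$.
A subset of $K\restriction\alpha$ that is tame at $\alpha$ is determined by a finite subset of $K_\alpha$, an ordinal $\beta<\alpha$, and a subset of $K\restriction\beta$.
\end{proof}

\subsection{Invariant names}
Fix a nonzero cardinal $\lambda$. Since $|K|=\kappa$, we may realize $\add(\kappa,\lambda)$ as the poset $\mathbb P$
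of all partial functions from $\lambda\times K$ to $2$ of size less than $\kappa$, ordered by reverse inclusion.
It is ${<}\kappa$-closed and $\kappa^+$-cc. In particular, all models in this section have the same ${<}\kappa$-sequences of elements of $V$,
and $H(S)$ is computed in the same way in any of them that contains $S$.

For $i\le\lambda$, let $\mathbb P_i$ consist of the conditions whose domain is a subset of $i\times K$.
For $p\in\mathbb P$, let $\supp(p)$ be the projection of $\dom(p)$ to $\lambda$.
For $h\in[\lambda\times K]^{<\kappa}$, let $h_i:=\{x\in K\mid (i,x)\in h\}$,
and let $p+h$ be the condition obtained from $p$ by flipping its values on $h\cap\dom(p)$.
The map $p\mapsto p+h$ is an involutive automorphism of $\mathbb P$.
Thus, if $G$ is $\mathbb P$-generic over $V$, then so is $G+h:=\{p+h\mid p\in G\}$, and $V[G+h]=V[G]$.

\begin{defn}
Let $\langle\dot S_i\mid i<\lambda\rangle$ be a sequence in which each $\dot S_i$ is a $\mathbb P_i$-name for a subset of $\acc(\kappa)$. Let $j\le\lambda$.
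\begin{itemize}
\item For a generic $G$, let $\Gamma_j(G)$ be the group of all $h\s j\times K$ such that $h_i\in H(\dot S_i^G)$ for all $i<j$,
and $h_i=\emptyset$ for all but finitely many $i$.
\item A $\mathbb P$-name $\tau$ is \emph{$j$-invariant} iff $\mathbb P$ forces that $\tau^{\dot G+h}=\tau^{\dot G}$ for all $h\in\Gamma_j(\dot G)$.
\item The sequence is \emph{admissible} iff each $\dot S_i$ is $i$-invariant and is forced by $\mathbb P$ to be stationary.
\end{itemize}
We write $\Gamma(G)$ for $\Gamma_\lambda(G)$, and say \emph{invariant} for $\lambda$-invariant.
\end{defn}

Note that the meaning of $j$-invariance depends only on $\langle\dot S_i\mid i<j\rangle$.
Also, the value of a $\mathbb P_j$-name under $G+h$ depends only on $h\cap(j\times K)$, so such a name is $j$-invariant iff it is invariant.

From now until the proof of Theorem~\ref{factor}, fix an admissible sequence. Each $\dot S_i$ is then invariant, and hence
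\begin{equation}\label{same}
\Gamma(G+h)=\Gamma(G)\text{ for every generic }G\text{ and every }h\in\Gamma(G).
\end{equation}

The next lemma provides a single condition that puts all translates of the generic into a given dense set.

\begin{lemma}\label{key}
For every dense open $D\s\mathbb P$ in $V$ and every generic $G$, there is a $p\in G$ such that $p+h\in D$ for all $h\in\Gamma(G)$.
\end{lemma}
\begin{proof}
For a dense open $D\s\mathbb P$ and $a\s\lambda$, let $D^a$ be the set of all $p\in\mathbb P$ that force
$$\text{``}p+h\in D\text{ for every }h\in\Gamma(\dot G)\text{ with }h\s a\times K\text{''}.$$
Each $D^a$ is open, and it suffices to show that $D^\lambda$ is dense.

\begin{claim}\label{onerow} For every dense open $D$ and every $i<\lambda$, $D^{\{i\}}$ is dense.
\end{claim}
\begin{proof}
We show that every generic $G$ meets $D^{\{i\}}$. Write $G_i:=G\cap\mathbb P_i$ and $S:=\dot S_i^G$.
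For $h\in H(S)$, abbreviate $r+(\{i\}\times h)$ to $r+h$.
Work in $V[G_i]$, where $S$ is stationary. Let $\mathbb Q$ be the poset of conditions whose domain is a subset of $[i,\lambda)\times K$.
It is ${<}\kappa$-closed, and it has the dense open subset
$$D':=\{r\in\mathbb Q\mid \exists q\in G_i\,(q\cup r\in D)\}.$$
We first prove that $E:=\{r\in\mathbb Q\mid \forall h\in H(S)\,(r+h\in D')\}$ is dense in $\mathbb Q$.

Let $r_0\in\mathbb Q$. As $\kappa$ is strongly inaccessible, there is a continuous increasing chain $\langle z_\xi\mid\xi<\kappa\rangle$
in $[[i,\lambda)\times K]^{<\kappa}$ such that $z_0=\dom(r_0)$,
and every $r\in\mathbb Q$ with $\dom(r)\s z_\xi$ has an extension $r'\in D'$ with $\dom(r')\s z_{\xi+1}$.
For club many $\alpha<\kappa$,
\begin{equation}\label{bounded}
z_\alpha\cap(\{i\}\times K)\s\{i\}\times(K\restriction\alpha).
\end{equation}
By Lemma~\ref{groups}(3), we may pick such an $\alpha\in S$ together with a list $\langle h^\xi\mid\xi<\alpha\rangle$
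of all subsets of $K\restriction\alpha$ that are in $H(S)$.

Construct a decreasing sequence $\langle r_\xi\mid\xi\le\alpha\rangle$ with $\dom(r_\xi)\s z_\xi$, taking unions at limit stages.
Given $r_\xi$, extend $r_\xi+h^\xi$ to some $r'\in D'$ with $\dom(r')\s z_{\xi+1}$, and let $r_{\xi+1}:=r'+h^\xi$.
Then $r_\alpha+h^\xi\in D'$ for all $\xi<\alpha$.
For any $h\in H(S)$, the truncation $h\cap(K\restriction\alpha)$ is some $h^\xi$, and then $r_\alpha+h=r_\alpha+h^\xi$ by \eqref{bounded}.
So $r_\alpha\in E$, as required.

Since $G\cap\mathbb Q$ is generic over $V[G_i]$, pick $r\in G\cap E$.
There are fewer than $\kappa$ many conditions of the form $r+h$, and $G_i$ is closed under unions of size less than $\kappa$.
So there is a single $q\in G_i$ such that $q\cup(r+h)\in D$ for all $h\in H(S)$.
Any $p\in G$ that extends $q\cup r$ and forces this statement belongs to $D^{\{i\}}$.
\end{proof}

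\begin{claim} For every dense open $D$ and every finite $a\s\lambda$, $D^a$ is dense.
\end{claim}
\begin{proof}
We have $D^\emptyset=D$. By induction and Claim~\ref{onerow}, it suffices to show that $(D^a)^{\{i\}}\s D^{a\cup\{i\}}$ whenever $i\notin a$.
Let $p\in(D^a)^{\{i\}}$, let $G$ be a generic containing $p$, and let $h\in\Gamma(G)$ be a subset of $(a\cup\{i\})\times K$.
Split $h$ into $h':=h\cap(a\times K)$ and $h'':=h\cap(\{i\}\times K)$.
Then $p+h''$ belongs to $D^a$ and to the generic $G+h''$, and $h'\in\Gamma(G+h'')$ by \eqref{same}.
Therefore $p+h=(p+h'')+h'\in D$.
\end{proof}

Now let $p_0\in\mathbb P$. For each $n<\omega$, use the closure of $\mathbb P$ to pick $p_{n+1}\le p_n$ that lies in $D^a$ for every finite $a\s\supp(p_n)$.
We claim that $p:=\bigcup_{n<\omega}p_n$ is in $D^\lambda$.
Let $G$ be a generic containing $p$, and let $h\in\Gamma(G)$.
The set $a:=\{i\in\supp(p)\mid h_i\neq\emptyset\}$ is finite, so it is a subset of $\supp(p_n)$ for some $n$.
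Letting $h':=h\cap(a\times K)$, we get that $p+h=p+h'$ extends $p_{n+1}+h'$, which is in $D$.
\end{proof}

\subsection{The inner model}
Let $\mathbb B$ be the Boolean completion of $\mathbb P$, and identify generic filters on $\mathbb P$ with the corresponding ultrafilters on $\mathbb B$.
Let $\mathbb B_0$ consist of all $b\in\mathbb B$ for which it is forced that, for every $h\in\Gamma(\dot G)$, $b\in\dot G$ iff $b\in\dot G+h$.
Generic ultrafilters respect complements and ground model suprema, so $\mathbb B_0$ is a complete subalgebra of $\mathbb B$.
Fix a generic $G$, and let
$$W:=V[G\cap\mathbb B_0]\qquad\text{and}\qquad F:=\bigcup\{G+h\mid h\in\Gamma(G)\}.$$

A name $\tau$ for a subset of some $y\in V$ is invariant iff, for each $x\in y$, the Boolean value of ``$\check x\in\tau$'' is in $\mathbb B_0$.
Hence, a subset of $y$ belongs to $W$ iff it is the value of an invariant name for a subset of $y$.
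By \eqref{same}, the canonical names for $\Gamma(G)$ and $F$ are invariant, so both sets are in $W$.
We order $F$ as a subposet of $\mathbb P$. Two conditions are then compatible in $F$ iff they belong to a common $G+h$ with $h\in\Gamma(G)$.

\begin{lemma}\label{cc}
In $W$, the poset $F$ is $\kappa$-cc, weakly homogeneous and ${<}\kappa$-distributive. Moreover, $G$ is $F$-generic over $W$, and $W[G]=V[G]$.
\end{lemma}
\begin{proof}
Let $A\in W$ be a maximal antichain in $F$, and fix an invariant name $\dot A$ for it.
By redefining the value of $\dot A$ to be $\{\emptyset\}$ whenever it is not a maximal antichain in $\dot F$,
we may assume that $\mathbb P$ forces it to be one. In $V$, consider the open set
$$D:=\{p\in\mathbb P\mid \text{for some }a\s p,\ p\Vdash\check a\in\dot A\}.$$

To see that $D$ is dense, let $p\in\mathbb P$, and take a generic $G'$ containing $p$.
As $p\in\dot F^{G'}$, there are $a\in\dot A^{G'}$ and $h\in\Gamma(G')$ with $p,a\in G'+h$.
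By invariance, $a\in\dot A^{G'+h}$. So some condition in $G'+h$ extends $p\cup a$ and forces that $\check a\in\dot A$, and this condition is in $D$.

By Lemma~\ref{key}, fix $p\in G$ such that $p+h\in D$ for all $h\in\Gamma(G)$.
For each such $h$, as $p+h\in G+h$, there is an $a_h\s p+h$ that belongs to $\dot A^{G+h}=A$.
Every $a\in A$ lies in $G+h$ for some $h\in\Gamma(G)$, so it is compatible with $a_h$, and hence equal to $a_h$.
Thus every element of $A$ has its domain included in $\dom(p)$, which gives $|A|<\kappa$.
In addition, $a_\emptyset\in A\cap G$. So $F$ is $\kappa$-cc and $G$ is $F$-generic over $W$. Clearly, $W[G]=V[G]$.

Each $h\in\Gamma(G)$ induces an automorphism of $F$ that lies in $W$.
If $p\in G+h$ and $q\in G+h'$, then $p+(h\symdiff h')$ is compatible with $q$. So $F$ is weakly homogeneous.
Since $W[G]$ and $W$ have the same ${<}\kappa$-sequences of ordinals, it follows that $F$ is ${<}\kappa$-distributive.
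\end{proof}

For $i<\lambda$, let $S_i:=\dot S_i^G$ and $c_i:=\{x\in K\mid (\bigcup G)(i,x)=1\}$.
For $u\s K$ and $\alpha<\kappa$, let $t(u,\alpha):=\langle u\cap K_\beta\mid\beta<\alpha\rangle$. Finally, let
$$T^i:=\{t(c_i\symdiff h,\alpha)\mid h\in H(S_i),\ \alpha<\kappa\}.$$

\begin{lemma}\label{trees}
For every $i<\lambda$, $T^i$ belongs to $W$, where it is a uniformly homogeneous $\kappa$-Souslin tree with $V(T^i)=S_i$.
If $\lambda=1$, then $T^0$ is isomorphic in $W$ to a dense subset of $F$.
\end{lemma}
\begin{proof}
Identify $t(u,\alpha)$ with the condition whose domain is $\{i\}\times(K\restriction\alpha)$ and which takes the value $1$ at $(i,x)$ iff $x\in u$.
Then $T^i$ is the set of all conditions of this shape that are in $F$.
So $T^i\in W$, and it is dense in $F$ when $\lambda=1$.
Incomparable nodes are incompatible conditions, so by Lemma~\ref{cc}, $T^i$ has no antichain of size $\kappa$ in $W$.

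The levels of $T^i$ are nonempty and of size less than $\kappa$.
By Lemma~\ref{groups}(1), every node has at least two immediate successors.
So a chain of size $\kappa$ would yield an antichain of size $\kappa$, and hence $T^i$ is $\kappa$-Souslin in $W$.

For $h,h'\in H(S_i)$ and $\beta\le\alpha<\kappa$, we have
$$t(c_i\symdiff h,\beta)*t(c_i\symdiff h',\alpha)=t(c_i\symdiff h'',\alpha),$$
where $h'':=h'\symdiff((h\symdiff h')\cap(K\restriction\beta))$ is in $H(S_i)$. So $T^i$ is uniformly homogeneous.

Let $\alpha\in\acc(\kappa)$. The unions of $\alpha$-branches through $T^i$ are exactly the sequences $t(c_i\symdiff h,\alpha)$
for which $h\s K\restriction\alpha$ has all of its proper truncations in $H(S_i)$.
Such a sequence is in $T^i$ iff $h\in H(S_i)$.
By Lemma~\ref{groups}(2) and Fact~\ref{homog}, then, $V(T^i)=V^-(T^i)=S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factor}]
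(1) Let $\lambda:=1$ and $\dot S_0:=\check S$. As ${<}\kappa$-closed forcing preserves stationary subsets of $\kappa$, this sequence is admissible.
Now apply Lemmas \ref{cc} and \ref{trees}.

(2) Let $\lambda:=2^\kappa$. Since $\mathbb P$ is $\kappa^+$-cc and of size $\lambda$, there are $\lambda$ many nice $\mathbb P$-names for subsets of $\acc(\kappa)$.
Since $\cf(\lambda)>\kappa$, each of them is a $\mathbb P_i$-name for all large enough $i<\lambda$.
List them as $\langle\tau_i\mid i<\lambda\rangle$, with each name occurring cofinally often.
Define $\dot S_i$ by recursion on $i<\lambda$:

$\br$ If $\tau_i$ is an $i$-invariant $\mathbb P_i$-name that is forced by $\mathbb P$ to be stationary, then let $\dot S_i:=\tau_i$.

$\br$ Otherwise, let $\dot S_i$ be the canonical name for $\acc(\kappa)$.

This sequence is admissible. Let $W$ be the corresponding model.
By Lemmas \ref{cc} and \ref{trees}, it remains to show that every $S\s\acc(\kappa)$ that is stationary in $W$ is equal to some $S_i$.

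Fix an invariant name $\sigma$ for a subset of $\acc(\kappa)$ with $\sigma^G=S$.
Let $\tau$ be a nice name that is forced to be equal to $\sigma$ if $\sigma$ is stationary, and to $\acc(\kappa)$ otherwise.
A generic and its translates generate the same extension, so $\tau$ is invariant as well.
Since $V[G]$ is a $\kappa$-cc extension of $W$, the set $S$ is stationary in $V[G]$, and hence $\tau^G=S$.
Pick $i<\lambda$ such that $\tau_i=\tau$ and $\tau$ is a $\mathbb P_i$-name. Then $\dot S_i=\tau$, so that $S_i=S$.
\end{proof}

\section{Suitable trees at large cardinals}\label{large}
\subsection{Forcing a suitable tree}
The next poset is a variant of Stewart's forcing for adding a Kurepa tree \cite{Stewart}.
In proving strategic closure, we borrow from \cite[\S3]{RYY} the device of keeping a stock of branches and giving up one of them at each limit stage.

\begin{defn}\label{defK}
For a strongly inaccessible $\delta$ and a set of ordinals $X$, let $\mathbb K(\delta,X)$ consist of all pairs $(t,f)$ such that, for some $\eta<\delta$:
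\begin{enumerate}[label=(\arabic*)]
\item $t\s{}^{\le\eta}\delta$ is a nonempty tree of size less than $\delta$;
\item for every $s\in t$, the extension of $s$ by zeros to length $\eta$ is in $t$;
\item for every nonzero limit $\alpha\le\eta$, $|t_\alpha|\le|t\restriction\alpha|$ and $t$ has a vanishing $\alpha$-branch;
\item $f$ is an injection from a subset of $X$ to the top level $t_\eta$.
\end{enumerate}
We let $(t',f')\le(t,f)$ iff $t'$ end-extends $t$, $\dom(f')\supseteq\dom(f)$, and $f'(i)\supseteq f(i)$ for all $i\in\dom(f)$.
\end{defn}

Suppose that $t$ satisfies (1)--(3), and that $f$ is a function, not necessarily injective, from a set in $[X]^{<\delta}$ to $t_\eta$.
Pick an injection $e$ from $\dom(f)$ to the nonzero even ordinals below $\delta$.
Add to $t$ the nodes $s{}^\smallfrown\langle0\rangle$ for $s\in t_\eta$, and the nodes $f'(i):=f(i){}^\smallfrown\langle e(i)\rangle$ for $i\in\dom(f)$.
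Together with $f'$, the resulting tree forms a condition, which we call a \emph{one-step extension} of $(t,f)$.

\begin{lemma}\label{propK}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\mathbb K(\delta,X)$ is $\delta^+$-cc, and $\mathbb K(\delta,Y)$ is a complete suborder of it for every $Y\s X$.
\item $\mathbb K(\delta,X)$ is ${<}\delta$-strategically closed.
\item If $g$ is $\mathbb K(\delta,X)$-generic, then $K:=\bigcup\{t\mid (t,f)\in g\}$ is a suitable $\delta$-tree. For $i\in X$, the functions
$$k_i:=\bigcup\{f(i)\mid (t,f)\in g,\ i\in\dom(f)\}$$
are pairwise distinct unions of $\delta$-branches through $K$, and none of them is eventually zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the $\Delta$-system lemma, among any $\delta^+$ many conditions there are two, $(t,f)$ and $(t,f')$, with the same tree and with $f\cup f'$ a function.
A one-step extension of $(t,f\cup f')$ extends both.

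Next, the map $(t,f)\mapsto(t,f\restriction Y)$ is order-preserving and fixes $\mathbb K(\delta,Y)$.
Suppose that $(t',f')\in\mathbb K(\delta,Y)$ extends $(t,f\restriction Y)$.
For $i\in\dom(f)\setminus Y$, extend $f(i)$ by zeros to the top level of $t'$, add these values to $f'$, and take a one-step extension.
The result is a common extension of $(t,f)$ and $(t',f')$.

(2) Let $\mu<\delta$ be infinite, and let $(t^\gamma,f^\gamma)$ denote the move at stage $\gamma\le\mu$.
At each nonzero even stage $\gamma$, Player $\pII$ also chooses nodes $z^\gamma(\xi)$, for $\gamma<\xi\le\mu$, in the top level of $t^\gamma$.
For each $\xi$, these nodes increase with $\gamma$.

$\br$ Suppose that $\gamma=\beta+2$. For $\gamma<\xi\le\mu$, let $y(\xi)$ be a node in the top level of $t^{\beta+1}$,
chosen to extend $z^\beta(\xi)$ if $\beta>0$.
She takes a one-step extension of $(t^{\beta+1},f^{\beta+1})$, and adds to its top level the nodes $z^\gamma(\xi):=y(\xi){}^\smallfrown\langle2\xi+1\rangle$.

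$\br$ Suppose that $\gamma$ is a limit ordinal. Then $t:=\bigcup_{\beta<\gamma}t^\beta$ has some limit height $\eta$.
For every $i\in\bigcup_{\beta<\gamma}\dom(f^\beta)$, let $f^\gamma(i)$ be the union of the nodes $f^\beta(i)$.
For $\gamma\le\xi\le\mu$, let $z^\gamma(\xi)$ be the union of the nodes $z^\beta(\xi)$.
She obtains $t^\gamma$ by adding to $t$ the following nodes at level $\eta$:
\begin{itemize}
\item the extensions by zeros of the nodes of $t$;
\item the nodes $f^\gamma(i)$;
\item the nodes $z^\gamma(\xi)$ with $\gamma<\xi\le\mu$.
\end{itemize}
Clearly, $f^\gamma$ is injective. The new level has size at most $|t|$, because $|\mu|\le|t^2|$,
and because each $i\in\dom(f^\gamma)$ is determined by $f^\beta(i)$ for the least $\beta$ of the form $\beta'+2$ with $i\in\dom(f^\beta)$.
Finally, at the coordinates added by $\pII$ at successor stages below $\gamma$, the function $z^\gamma(\gamma)$ takes the value $2\gamma+1$.
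These coordinates are cofinal in $\eta$, and on a tail of them each node of the new level takes either even values or the value $2\xi+1$ for some $\xi>\gamma$.
So $z^\gamma(\gamma)$ determines a vanishing $\eta$-branch, and $(t^\gamma,f^\gamma)$ is a condition.

(3) In the preceding game, the tree played at a limit stage $\gamma$ has height above $\gamma$, so $K$ has height $\delta$.
For club many $\alpha<\delta$ we have $|K\restriction\alpha|\le|\alpha|$, and hence $K$ is suitable by Definition~\ref{defK}(3).
The assertions about the $k_i$ follow by density, using one-step extensions.
\end{proof}

\begin{thm}\label{prep}
If $\kappa$ is weakly compact, then in some forcing extension $\kappa$ is weakly compact and there is a suitable $\kappa$-tree.
\end{thm}
\begin{proof}
Let $\mathbb R$ be the Easton-support iteration of length $\kappa$ that forces with $\mathbb K(\delta,\delta^+)$ at each Mahlo cardinal $\delta<\kappa$, and is trivial elsewhere.
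It is $\kappa$-cc and of size $\kappa$, and by Lemma~\ref{propK}(2) it preserves the strong inaccessibility of $\kappa$.
Let $G$ be $\mathbb R$-generic over $V$, and let $g$ be $\mathbb K(\kappa,\kappa^+)$-generic over $V[G]$.
For $X\s\kappa^+$ in $V$, write $g_X:=g\cap\mathbb K(\kappa,X)$.
Let $K$ and $\langle k_i\mid i<\kappa^+\rangle$ be given by Lemma~\ref{propK}(3).
In $V[G][g]$, $\kappa$ is strongly inaccessible and $K$ is suitable.
It remains to find a $\kappa$-branch through a given $\kappa$-tree $U\in V[G][g]$.

By Lemma~\ref{propK}(1), $U\in V[G][g_\beta]$ for some $\beta\in[\kappa,\kappa^+)$.
After applying a ground model permutation of $\kappa^+$ to the indices, we may assume that $U\in V[G][g_\kappa]$.
In $V$, take a $\kappa$-model $M$ containing $V_\kappa$, $\mathbb R$ and a name for $U$,
and an elementary embedding $j:M\rightarrow N$ into a $\kappa$-model, with critical point $\kappa$.
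Let $\theta:=(\kappa^+)^{N}$, so that $\kappa<\theta<\kappa^+$.

As $\mathbb R$ is $\kappa$-cc, $N[G]$ is closed under ${<}\kappa$-sequences in $V[G]$.
So the iterand of $j(\mathbb R)$ at stage $\kappa$ is the poset $\mathbb K(\kappa,\theta)$ of $V[G]$, and $g_\theta$ is generic for it over $N[G]$.
Write $N_0:=N[G][g_\theta]$. By Lemma~\ref{propK}(2), the remainder of $j(\mathbb R)$ is $(\kappa+1)$-strategically closed in $N_0$.
Force with this remainder over $V[G][g]$ to get a generic $G'$, and lift $j$ to $j:M[G]\rightarrow N_0[G']$.

Let $t$ be the tree obtained from $K$ by adding a $\kappa^{\text{th}}$ level that consists of the $k_i$ for $i<\kappa$,
together with the extensions by zeros of the nodes of $K$. Let $f:=\langle k_i\mid i<\kappa\rangle$.
Then $(t,f)\in N_0$ and $|t_\kappa|=\kappa=|K|$ holds there.
Since $\kappa<\theta$, the function $k_\kappa$ is in $N_0$ as well, and by Lemma~\ref{propK}(3) it determines a vanishing $\kappa$-branch through $t$.
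Therefore $(t,f)$ is a condition in $j(\mathbb K(\kappa,\kappa))$. It extends $j(q)=q$ for every $q\in g_\kappa$.
Force with $j(\mathbb K(\kappa,\kappa))$ below $(t,f)$ to get a generic $g'$, and lift $j$ to $j:M[G][g_\kappa]\rightarrow N_0[G'][g']$.

Any node in the $\kappa^{\text{th}}$ level of $j(U)$ yields a $\kappa$-branch through $U$ that lies in $N_0[G'][g']$.
By strategic closure, neither $G'$ nor $g'$ adds a subset of $\kappa$ to $N_0$.
So this branch is in $N_0$, and hence in $V[G][g]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thma} and \ref{thmb}]
By Theorem~\ref{prep} followed by Fact~\ref{silver}, we may assume that there is a suitable $\kappa$-tree and that $\add(\kappa,1)$ forces that $\kappa$ is weakly compact.
The same is then forced by $\add(\kappa,2^\kappa)$, since every $\kappa$-tree in its extension lies in an intermediate extension by a copy of $\add(\kappa,1)$.

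For Theorem~\ref{thmb}, let $W$ and $T$ be given by Theorem~\ref{factor}(1) with $S:=\acc(\kappa)$.
One $T$-generic extension of $W$ satisfies that $\kappa$ is weakly compact, so by weak homogeneity $T$ forces this.

For Theorem~\ref{thma}, let $W$ be given by Theorem~\ref{factor}(2), and work there.
As before, a $\kappa$-cc ${<}\kappa$-distributive poset forces that $\kappa$ is weakly compact.
By Fact~\ref{chi}, $\chi(\kappa)\le1$, and equality holds because there is a $\kappa$-Souslin tree.
Clause~(2) holds for stationary sets.
For an arbitrary $S\s\acc(\kappa)$, fix disjoint stationary sets $E_0,E_1\s\acc(\kappa)$,
and $\kappa$-Souslin trees $T^0,T^1$ with $V(T^l)=S\cup E_l$ for $l<2$.
Then
$$T:=\{\emptyset\}\cup\{\langle l\rangle{}^\smallfrown t\mid l<2,\ t\in T^l\}$$
is a $\kappa$-Souslin tree, and $V(T)=V(T^0)\cap V(T^1)=S$.
\end{proof}

\subsection{Suitable trees in $\mathsf L$}
Recall that $\kappa$ is \emph{subtle} iff for every club $C\s\kappa$ and every sequence $\langle A_\alpha\mid\alpha\in C\rangle$ with $A_\alpha\s\alpha$,
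there are $\alpha<\beta$ in $C$ with $A_\alpha=A_\beta\cap\alpha$.
We now show that, in $\mathsf L$, subtlety is the only obstruction to the existence of a suitable tree.
At regular cardinals, the proof follows the argument of Jensen and Kunen \cite{JK} for $\diamondsuit^+$.
At singular ones, it uses Jensen's global square.

\begin{fact}[Jensen, see {\cite[\S VI.6]{Devlin}}]\label{square}
In $\mathsf L$, there is a sequence $\langle C_\beta\mid\beta\text{ a singular limit ordinal}\rangle$ such that each $C_\beta$ is a club in $\beta$ with $\otp(C_\beta)<\beta$,
and every $\alpha\in\acc(C_\beta)$ is singular and satisfies $C_\alpha=C_\beta\cap\alpha$.
\end{fact}

\begin{thm}\label{inL}
Assume $V=\mathsf L$. If the strongly inaccessible cardinal $\kappa$ is not subtle, then there is a suitable $\kappa$-tree.
\end{thm}
\begin{proof}
Let $\vec A=\langle A_\alpha\mid\alpha\in C\rangle$ witness that $\kappa$ is not subtle.
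By shrinking $C$, we may assume that each $\alpha\in C$ is an uncountable cardinal with $|V_\alpha|=\alpha$.
For $\beta\in\acc(C)$, we define a club $c_\beta\s\beta$ and a function $k_\beta$ with domain $\beta$.
In both of the following cases, $k_\beta(\xi):=\emptyset$ for $\xi\in\beta\setminus c_\beta$.

$\br$ If $\beta$ is singular, then let $c_\beta:=C_\beta\setminus(\otp(C_\beta)+1)$, where $C_\beta$ comes from Fact~\ref{square}.
For $\xi\in c_\beta$, let $k_\beta(\xi):=(0,\otp(C_\beta))$.

$\br$ If $\beta$ is regular, then for $\xi<\beta$ let $Y^\beta_\xi$ be the Skolem hull of $\xi\cup\{\beta,A_\beta,\vec A\restriction\beta\}$ in $\mathsf L_{\beta^+}$.
Let $c_\beta:=\{\xi<\beta\mid Y^\beta_\xi\cap\beta=\xi\}$. For $\xi\in c_\beta$, let $k_\beta(\xi):=(1,A_\beta\cap\xi)$.

Consider the tree $K':=\{k_\beta\restriction\alpha\mid \alpha<\beta,\ \beta\in\acc(C)\}$.
As $k_\beta(\xi)\in V_{\xi+\omega}$ for all $\xi<\beta$, it is a $\kappa$-tree.

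\begin{claim} $\acc(C)\s V^-(K')$.
\end{claim}
\begin{proof}
It suffices to show that $k_\alpha\neq k_\beta\restriction\alpha$ for all $\alpha<\beta$ in $\acc(C)$.
Suppose that equality holds. Then $c_\beta\cap\alpha=c_\alpha$ is cofinal in $\alpha$, and $\alpha,\beta$ are both singular or both regular.
In the first case, $C_\alpha$ is a proper initial segment of $C_\beta$, and yet the two have the same order-type.
In the second case, $A_\alpha=A_\beta\cap\alpha$. Both are impossible.
\end{proof}

\begin{claim} $|K'_\alpha|\le\alpha$ for every $\alpha\in\acc(C)$.
\end{claim}
\begin{proof}
We count the functions $k_\beta\restriction\alpha$ for $\beta\in\acc(C)$ above $\alpha$.
If $\sup(c_\beta\cap\alpha)<\alpha$, then $k_\beta\restriction\alpha$ is determined by an element of $V_\alpha$.
Otherwise, $\alpha\in c_\beta$. If $\beta$ is singular, then $C_\beta\cap\alpha=C_\alpha$,
and so $k_\beta\restriction\alpha$ is determined by the ordinal $\otp(C_\beta)$, which is below $\alpha$.

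Suppose then that $\beta$ is regular and $\alpha\in c_\beta$. Let $\pi:Y^\beta_\alpha\rightarrow\mathsf L_\gamma$ be the transitive collapse.
We claim that $A_\alpha\notin\mathsf L_\gamma$. If not, then $A_\alpha=Z\cap\alpha$ for some $Z\s\beta$ in $Y^\beta_\alpha$.
The set $\{\xi\in C\cap\beta\mid A_\xi=Z\cap\xi\}$ belongs to $Y^\beta_\alpha$ and contains $\alpha$, and by the choice of $\vec A$ it has no other element.
So $\alpha\in Y^\beta_\alpha$, contradicting $\alpha\in c_\beta$.

Thus $\gamma<\gamma^*$, where $\gamma^*<\alpha^+$ is least such that $A_\alpha\in\mathsf L_{\gamma^*}$.
Now, $c_\beta\cap\alpha$ is the set of all $\xi<\alpha$ such that the Skolem hull of $\xi\cup\{\alpha,A_\beta\cap\alpha,\vec A\restriction\alpha\}$ in $\mathsf L_\gamma$
meets $\alpha$ in $\xi$. Hence $k_\beta\restriction\alpha$ is determined by $\gamma<\gamma^*$ and $A_\beta\cap\alpha\in\mathsf L_{\gamma^*}$.
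In each of the three cases, there are at most $\alpha$ many possibilities.
\end{proof}

Let $\langle\gamma_\xi\mid\xi<\kappa\rangle$ be the increasing enumeration of $\{0\}\cup\acc(C)$, and let
$$K:=\{\langle s\restriction\gamma_{\xi+1}\mid\xi<\alpha\rangle\mid\alpha<\kappa,\ s\in K'_{\gamma_\alpha}\}.$$
By the first claim, $V^-(K)=\acc(\kappa)$. By the second, $|K_\alpha|\le|\alpha|$ whenever $\gamma_\alpha=\alpha>0$. So $K$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
A strongly unfoldable cardinal is strongly unfoldable in $\mathsf L$ \cite{Vil},
and if $\delta$ is subtle, then $V_\delta$ is a model with strongly unfoldable cardinals \cite[Theorem~3]{DH}.
So, after passing to $\mathsf L$ and cutting it at the least subtle cardinal if there is one,
we may assume that $V=\mathsf L$ and that $\kappa$ is strongly unfoldable and not subtle.
By Theorem~\ref{inL}, there is a suitable $\kappa$-tree.

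By Hamkins and Johnstone \cite{HJ}, in some forcing extension the strong unfoldability of $\kappa$ is indestructible under all ${<}\kappa$-closed posets that preserve $\kappa^+$.
These include $\add(\kappa,1)$ and $\add(\kappa,2^\kappa)$. The tree is still suitable in this extension.
Now apply Theorem~\ref{factor} there, exactly as in the proof of Theorems \ref{thma} and \ref{thmb}.
\end{proof}

\section{The limits of a single tree}\label{limit}
In view of Fact~\ref{homog}, the next result implies Theorem~\ref{thmd}.
For $E\s\kappa$, let $\tr(E)$ be the set of all $\alpha<\kappa$ of uncountable cofinality such that $E\cap\alpha$ is stationary in $\alpha$.

\begin{thm}\label{nomerge}
Suppose that $R$ is a $\kappa$-Souslin tree that forces that $\kappa$ is weakly compact.
Then there is a stationary $S\s\acc(\kappa)$ such that $V^-(T)\setminus S$ is stationary for every $\kappa$-Souslin tree $T$.
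\end{thm}
\begin{proof}
Recall that forcing with $R$ is $\kappa$-cc and does not change $V_\kappa$, and that every dense open subset of $R$ includes a level of $R$.
Call a strongly inaccessible $\alpha\le\kappa$ \emph{narrow} iff, for every $f:\alpha\rightarrow\alpha$,
there are $\beta,\gamma<\alpha$ and nodes $r_\xi\in R_{f(\xi)}$, for $\xi<\beta$, such that every node of $R_\gamma$ extends some $r_\xi$.
Let $E$ be the set of narrow cardinals below $\kappa$, and let $S:=\tr(E)$.

\begin{claim} $S$ and $E\setminus S$ are both stationary.
\end{claim}
\begin{proof}
We first check that $\kappa$ is narrow. Given $f:\kappa\rightarrow\kappa$, enumerate $R$ as $\langle x_\xi\mid\xi<\kappa\rangle$,
and pick $r_\xi\in R_{f(\xi)}$ comparable with $x_\xi$.
The nodes extending some $r_\xi$ form a dense open set, which includes some level $R_\gamma$.
As $|R_\gamma|<\kappa$, boundedly many of the $r_\xi$ suffice.

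In an extension by $R$, every function from $\kappa$ to $\kappa$ is dominated pointwise by one from $V$,
and a witness for the larger function restricts to a witness for the smaller one. So $\kappa$ is narrow there as well.
This is a $\Pi^1_1$ statement over $(V_\kappa,{\in},R)$, and $\kappa$ is weakly compact in the extension.
It follows that $E$, and then also $\tr(E)$, is stationary in the extension.
Both sets are computed in the same way in $V$, so they are stationary in $V$.
Finally, for every club $C\s\kappa$, the least element of $E\cap\acc(C)$ is in $C\cap(E\setminus S)$.
\end{proof}

Towards a contradiction, suppose that $T$ is a $\kappa$-Souslin tree and $C$ is a club with $C\cap V^-(T)\s S$.
Fix an $R$-name $\dot b$ for the union of a $\kappa$-branch through $T$, and let
$$T':=\{t\in T\mid \exists r\in R\,(r\Vdash\check t\s\dot b)\}.$$
This is a downward-closed subset of $T$, and each of its nodes has extensions in $T'$ at all higher levels.
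The minimal nodes of $T\setminus T'$ form an antichain, so their heights are bounded.
Pick $y\in T'$ of height above this bound. Then all extensions of $y$ in $T$ are in $T'$.
As $T$ has no $\kappa$-branch, each of them has two incomparable extensions.
Hence, there is a club $D\s C\setminus\dom(y)$ such that, for all $\varepsilon<\varepsilon'$ in $D$:
\begin{itemize}
\item every node of $R_{\varepsilon'}$ decides $\dot b\restriction\varepsilon$;
\item every node of $T_\varepsilon$ that extends $y$ has at least two extensions in $T_{\varepsilon'}$.
\end{itemize}

Pick $\alpha\in(E\setminus S)\cap\acc(D)$, and a club $e\s\alpha$ disjoint from $E$. Then $\acc(e)$ is disjoint from $S$.
Let $\langle\alpha_\xi\mid\xi<\alpha\rangle$ be the increasing enumeration of $\acc(e)\cap D$, and note that no $\alpha_\xi$ is in $V^-(T)$.
Apply the narrowness of $\alpha$ to the function $\xi\mapsto\alpha_{\xi+2}$ to get $\beta,\gamma<\alpha$ and $\langle r_\xi\mid\xi<\beta\rangle$.
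For $\xi<\beta$, let $t_\xi$ be the value of $\dot b\restriction\alpha_{\xi+1}$ decided by $r_\xi$.

Construct an increasing sequence $\langle y_\xi\mid\xi\le\beta\rangle$ with $y\s y_\xi\in T_{\alpha_\xi}$.
At successor stages, choose $y_{\xi+1}\neq t_\xi$. At limit stages, take unions, which are in $T$ because $\alpha_\xi\notin V^-(T)$.
Since $y_\beta\in T'$, some $r\in R$ of height at least $\gamma$ forces that $y_\beta\s\dot b$.
But $r$ extends $r_\xi$ for some $\xi<\beta$, and then $r$ forces $\dot b\restriction\alpha_{\xi+1}$ to be equal to both $t_\xi$ and $y_{\xi+1}$. This is a contradiction.
\end{proof}

\begin{remark}
For trees that are not homogeneous, Theorem~\ref{nomerge} restricts $V^-(T)$ but not $V(T)$.
We do not know whether a single Souslin tree can resurrect weak compactness in a model in which every subset of $\acc(\kappa)$
is $V(T)$ for some, not necessarily homogeneous, $\kappa$-Souslin tree $T$.
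\end{remark}

\begin{thebibliography}{99}
\bibitem{Cummings} J. Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.
\bibitem{Devlin} K. J. Devlin, \emph{Constructibility}, Perspectives in Mathematical Logic, Springer, 1984.
\bibitem{DH} M. D\v{z}amonja and J. D. Hamkins, \emph{Diamond (on the regulars) can fail at any strongly unfoldable cardinal}, Ann. Pure Appl. Logic 144 (2006), 83--95.
\bibitem{Eskew} M. Eskew, \emph{Coherent forests}, Proc. Amer. Math. Soc. 143 (2015), 2705--2717.
\bibitem{GMS} F. Galvin, J. Mycielski and R. M. Solovay, \emph{Strong measure zero sets}, Notices Amer. Math. Soc. 26 (1979), A-280.
\bibitem{HJ} J. D. Hamkins and T. A. Johnstone, \emph{Indestructible strong unfoldability}, Notre Dame J. Form. Log. 51 (2010), 291--321.
\bibitem{Jech} T. Jech, \emph{Some combinatorial problems concerning uncountable cardinals}, Ann. Math. Logic 5 (1972/73), 165--198.
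\bibitem{JK} R. B. Jensen and K. Kunen, \emph{Some combinatorial properties of $L$ and $V$}, manuscript, 1969.
\bibitem{Kunen} K. Kunen, \emph{Saturated ideals}, J. Symbolic Logic 43 (1978), 65--76.
\bibitem{LHR} C. Lambie-Hanson and A. Rinot, \emph{Knaster and friends II: The $C$-sequence number}, J. Math. Log. 21 (2021), 2150002.
\bibitem{RS} A. Rinot and R. Shalev, \emph{A guessing principle from a Souslin tree, with applications to topology}, Topology Appl. 323 (2023), 108296.
\bibitem{Van} A. Rinot, S. Yadai and Z. You, \emph{The vanishing levels of a tree}, arXiv:2309.03821.
\bibitem{RYY} A. Rinot, Z. You and J. Yuan, \emph{A new model for all $C$-sequences are trivial}, J. Symbolic Logic, accepted January 2026. References are to the preprint arXiv:2504.06794.
\bibitem{Stewart} D. H. Stewart, M.Sc. thesis, University of Bristol, 1966.
\bibitem{Tod} S. Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.
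\bibitem{Vil} A. Villaveces, \emph{Chains of end elementary extensions of models of set theory}, J. Symbolic Logic 63 (1998), 1116--1136.
\end{thebibliography}
\end{document}
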